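\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{deff*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Monotone heat kernels on flat tori]
{Monotone heat kernels on flat tori:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Burchard and Mart\'inez.
The heat kernel of the honeycomb torus decreases strictly along minimal
geodesics at all times, while on a flat two-dimensional torus that is neither
rectangular nor honeycomb, monotonicity fails at large times. Both assertions
are deduced from one mixed second derivative of the kernel. A separate argument
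shows that the failure occurs at every positive time. This settles, for tori,
a question left open in their paper.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec-intro}

Heat released at a point of a Riemannian manifold spreads according to the heat
kernel $K_t$, the fundamental solution of $\partial_tu=\Delta u$. One expects the
temperature to drop as one moves away from the source. On Euclidean space, the
sphere, and hyperbolic space this is a classical fact, for which we refer to
Cheeger and Yau~\cite{CY} and to~\cite{ACMM}. We need only its simplest instance,
the circle $\RR/\ZZ$, with heat kernel
\[
\theta_t(x)=\frac1{\sqrt{4\pi t}}\sum_{n\in\ZZ}e^{-(x-n)^2/4t}
=\sum_{n\in\ZZ}e^{-4\pi^2n^2t}e^{2\pi inx}\,.
\]

\begin{theorem}[Monotonicity on the circle]\label{thm-circle}
For $t>0$ and $0<x<\frac12$ we have $\theta_t'(x)<0$.
\end{theorem}

One way to see this is to take the logarithmic derivative of Jacobi's
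product~\cite[\S20.5]{DLMF}
\begin{equation}\label{eq:jacobi}
\theta_t(x)=\prod_{m\ge1}(1-q^{2m})\bigl(1+2q^{2m-1}\cos 2\pi x+q^{4m-2}\bigr)\,,
\qquad q=e^{-4\pi^2t}\,,
\end{equation}
in which every factor is positive and decreases on $(0,\frac12)$.

Alonso-Or\'an, Chamizo, Mart\'inez, and Mas~\cite{ACMM} asked whether heat kernels
decrease along minimal geodesics on more general manifolds, and noted that they
do on products of circles. Burchard and Mart\'inez~\cite{BM} showed that the
answer is negative for generic metrics. They also proved that, up to scale,
exactly one non-rectangular flat two-dimensional torus has the property at all
times: the torus of the regular triangular, or honeycomb, lattice. The related
problem of locating the critical points of the kernel on flat tori is studied
in~\cite{Ba,LWZ,CLZ}.

Here we give a simpler proof of this classification of tori. It depends on the
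mixed derivative of the kernel in the directions parallel and perpendicular to a
lattice vector. On the honeycomb torus, Theorem~\ref{thm-circle} gives the sign of
this derivative on a whole rectangle, which reduces the problem to one space
dimension. On a general torus, monotonicity forces the same derivative to vanish
at a half-period, and a single Fourier term shows that it does not.

\section{\bf Main results}\label{sec-main}

We use the terminology of~\cite{BM}.

\begin{deff*}[Geodesic monotonicity]
The kernel $K_t$ is {\em geodesically decreasing} if
$s\mapsto K_t(\gamma(0),\gamma(s))$ is non-increasing for every unit speed
minimal geodesic $\gamma$. It is {\em strictly} so if all these functions are
strictly decreasing.
\end{deff*}

\begin{theorem}[Burchard and Mart\'inez {\cite[Theorem 2.1]{BM}}]\label{thm-flat}
Let $K_t$ be the heat kernel of $\RR^2/\Lambda$, where $\Lambda$ is a lattice of
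rank two.
\begin{enumerate}
\item For a regular triangular lattice, $K_t$ is strictly geodesically
decreasing at all times $t>0$.
\item If $K_t$ is geodesically decreasing along a sequence of times
$t_k\to\infty$, then $\Lambda$ is rectangular or regular triangular.
\end{enumerate}
\end{theorem}

In~\cite{BM}, Part~(1) is obtained from the strong maximum principle for two
derivatives of the kernel that are coupled along the boundary of a triangle.
This requires several reflections, an approximation of the point source, and a
second pass for strictness. We apply the weak maximum principle once, on an
interval that stays away from the source, and strictness comes at no extra cost.
For Part~(2), the lattices are sorted in~\cite{BM} by the multiplicity of the
principal eigenvalue, and two families are excluded by separate constructions.
We use one computation for all lattices.

It is asked in~\cite[Section 4]{BM} whether any of the excluded tori can have a
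geodesically decreasing kernel at some time. A closer look at the same
derivative shows that none can. We know of no earlier proof of this.

\begin{theorem}\label{thm-single}
If the heat kernel of $\RR^2/\Lambda$ is geodesically decreasing for a single
$t>0$, then $\Lambda$ is rectangular or regular triangular.
\end{theorem}

Translations are isometries of the torus, so we place the source at the origin
and write, for $z=(x,y)\in\RR^2$,
\begin{equation}\label{eq:u}
u(z,t):=K_t(0,z)=\frac1{4\pi t}\sum_{\ell\in\Lambda}e^{-|z-\ell|^2/4t}\,.
\end{equation}
Subscripts on $u$ denote partial derivatives, and $t$ is often suppressed. The
function $u$ is invariant under every isometry of the plane that preserves
$\Lambda$. The minimal geodesics from the origin are the projections of the
segments $[0,z]$ with $z$ in the Voronoi cell
\[
C:=\{z\in\RR^2: |z|\le|z-\ell|\ \text{for all}\ \ell\in\Lambda\}\,.
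\]
Thus $K_t$ is geodesically decreasing if and only if
\begin{equation}\label{eq:radial}
xu_x+yu_y\le0\qquad\text{on } C\,,
\end{equation}
and it is strictly so if the inequality is strict at all interior points
$z\ne0$. Replacing $\Lambda$ by a similar lattice only rescales time and
multiplies the kernel by a constant.

Sections~\ref{sec-honeycomb} and~\ref{sec-flat} contain the complete proof of
Theorem~\ref{thm-flat}. Section~\ref{sec-single}, which is not needed for it,
proves Theorem~\ref{thm-single}. The results of~\cite{BM} on Klein bottles and
general manifolds are not revisited.

\section{\bf The honeycomb torus}\label{sec-honeycomb}

Let $h=\frac12\sqrt3$, and let $\Lambda$ be generated by $(1,0)$ and
$(\frac12,h)$. The cell $C$ is a regular hexagon. Its symmetries tile it by twelve
copies of the triangle
\[
D:=\bigl\{(x,y): 0\le\sqrt3\,y\le x\le\tfrac12\bigr\}\,,
\]
whose top vertex is $(\frac12,\frac h3)$, see Figure~\ref{fig-honeycomb}.
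Reflection across any side of $D$ preserves $\Lambda$, so $\nabla u$ is tangent to
each side:
\begin{equation}\label{eq:sides}
u_y(x,0)=0\,,\qquad u_x(\tfrac12,y)=0\,,\qquad
u_x=\sqrt3\,u_y\quad\text{where } x=\sqrt3\,y\,.
\end{equation}

\begin{prop}\label{prop-honeycomb}
For all $t>0$, we have $u_x<0$ and $u_y\le0$ at every point of $D$ with
$0<x<\frac12$.
\end{prop}

These inequalities are the key step in~\cite{BM} as well, where they are traced
to Baernstein~\cite{Ba}. According to the account in~\cite[Section 3]{BM}, on which
we rely, he derived them from an explicit formula, a convexity argument, and the
maximum principle. The splitting~\eqref{eq:split} below is standard. Hardin and
Tenpas~\cite[Section 2]{HT} combine it with the absolute monotonicity of
$\theta_t$ as a function of $\cos2\pi x$ to control the signs of derivatives of $u$,
the mixed one included. We therefore claim neither the proposition nor Step~1 of
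its proof as new. The simplification is that the sign found in Step~1 drives the
rest of the proof, so that nothing about $\theta_t$ beyond
Theorem~\ref{thm-circle} is needed.

As in~\cite{ACMM,BM}, we apply a maximum principle to a derivative of the kernel.
Its most elementary form suffices~\cite[\S7.1.4]{E}.

\smallskip
\noindent{\bf Weak maximum principle.}\
{\em Let $w(y,t)$ be continuous on $[0,c]\times[0,T]$, and smooth with
$\partial_tw\le\partial_y^2w$ on $(0,c)\times(0,T]$. If $w\le0$ for $y=0$, for
$y=c$, and for $t=0$, then $w\le0$ everywhere.}

\begin{figure}
\centering
\begin{tikzpicture}[scale=5]
\fill[green!20] (0,0)--(0.5,0)--(0.5,0.2887)--cycle;
\draw (30:0.5774)--(90:0.5774)--(150:0.5774)--(210:0.5774)
      --(270:0.5774)--(330:0.5774)--cycle;
\draw[dashed] (0,0) rectangle (0.5,0.866);
\draw (0.5,0)--(0,0)--(0.5,0.2887);
\draw[very thick] (0.5,0)--(0.5,0.2887);
\draw[->,thick] (0.3,0.05)--(0.3,0.1732);
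\draw[->,thick] (0.3,0.1732)--(0.5,0.1732);
\fill (0.3,0.05) circle (0.007);
\fill (0,0) circle (0.012) node[below left] {$0$};
\fill (0.5,0.866) circle (0.012) node[right] {$(\frac12,h)$};
\node[right] at (0.5,0.2887) {$(\frac12,\frac h3)$};
\node at (0.41,0.07) {$D$};
\node at (-0.25,-0.2) {$C$};
\end{tikzpicture}
\caption{\small In the dashed rectangle, $u_x$ increases upwards and $u_y$
increases to the right. On the hypotenuse of $D$ they have the same sign.
Following the arrows leads from any point of $D$ to its vertical side.}
\label{fig-honeycomb}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop-honeycomb}]
{\em Step 1. The mixed derivative.} The lattice is the disjoint union of
$\ZZ\times2h\ZZ$ and its translate by $(\frac12,h)$. Splitting the
sum~\eqref{eq:u} accordingly gives
\begin{equation}\label{eq:split}
u(x,y)=f(x)\,g(y)+f(\tfrac12-x)\,g(h-y)\,,
\end{equation}
where $f$ and $g$ are the heat kernels at time $t$ of the circles of length $1$
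and $2h$. By Theorem~\ref{thm-circle}, $f'<0$ on $(0,\frac12)$ and $g'<0$ on
$(0,h)$. Hence
\begin{equation}\label{eq:mixed}
u_{xy}=f'(x)\,g'(y)+f'(\tfrac12-x)\,g'(h-y)>0
\qquad\text{on } (0,\tfrac12)\times(0,h)\,.
\end{equation}

{\em Step 2. The vertical side.} Let $w(y,t):=u_y(\frac12,y,t)$ for
$0\le y\le\frac h3$. By~\eqref{eq:sides} and~\eqref{eq:mixed}, $u_{xy}$ vanishes on
the vertical side of $D$ and is positive to its left. So the heat equation gives
\[
\partial_tw-\partial_y^2w=(u_{xy})_x(\tfrac12,y,t)\le0
\qquad(0<y<\tfrac h3)\,.
\]
By~\eqref{eq:sides}, $w$ vanishes at $y=0$ and at $y=\frac h3$. By~\eqref{eq:u}, it
tends to zero uniformly as $t\to0$, because the side has distance $\frac12$ from
$\Lambda$. The maximum principle yields $w\le0$.

\smallskip
{\em Step 3. The triangle.} Let $(x,y)\in D$ with $0<x<\frac12$. Moving to the right
and using~\eqref{eq:mixed}, we get $u_y(x,y)\le w(y,t)\le0$. Moving up to the
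hypotenuse, at height $\eta=x/\sqrt3>0$, and then to the right, we get
\[
u_x(x,y)\ \le\ u_x(x,\eta)\ =\ \sqrt3\,u_y(x,\eta)\ <\ \sqrt3\,w(\eta,t)\ \le\ 0\,.
\qedhere
\]
\end{proof}

\noindent{\bf Remark.} Step~2 can also be done at a fixed time, by the convexity
used in~\cite{HT}. By~\eqref{eq:jacobi}, $g(y)=G(v)$ with $v=\cos(\pi y/h)$, where $G$
is a product of positive non-decreasing affine functions on $[-1,1]$, and hence
convex. So $u(\frac12,y)=f(\frac12)G(v)+f(0)G(-v)$ is convex in $v$. It is
stationary at the vertex, where $v=\frac12$, and therefore non-decreasing for
$v\ge\frac12$. This says that $w\le0$.

\section{\bf Non-monotonicity on the remaining tori}\label{sec-flat}

Suppose that $\Lambda$ is neither rectangular nor regular triangular. Choose a
reduced basis $p_1,p_2$, so that $0\le2p_1\cdot p_2\le|p_1|^2\le|p_2|^2$. By
assumption $p_1\cdot p_2\ne0$, so the triangle with vertices $0,p_1,p_2$ is acute.
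It is not equilateral, so two of its sides have different lengths. Taking the
third side as the base and applying a similarity, we may assume that $\Lambda$ is
generated by $(1,0)$ and $(a,b)$, where
\begin{equation}\label{eq:acute}
0<a<\tfrac12\,,\qquad b>0\,,\qquad \beta:=b^2-a(1-a)>0\,.
\end{equation}
The last inequality says that the angle at $(a,b)$ is acute.

\begin{lemma}\label{lem-midpoint}
Assume~\eqref{eq:acute}. If $K_t$ is geodesically decreasing, then
$u_{xy}(\frac12,0,t)=0$.
\end{lemma}

\begin{proof}
For a lattice point $\ell=(m+na,nb)$, expanding the squares gives
\[
\bigl|\ell-(\tfrac12,0)\bigr|^2-\tfrac14
=(1-a)\,m(m-1)+a\,(m+n)(m+n-1)+\beta n^2\,.
\]
(This is Selling's formula, cf.~\cite{CS}.) The right hand side is positive unless
$\ell$ is $(0,0)$ or $(1,0)$. Hence $(\frac12,y)\in C$ for small $|y|$,
and~\eqref{eq:radial} gives
\[
\varphi(y):=\tfrac12u_x(\tfrac12,y)+y\,u_y(\tfrac12,y)\le0\,.
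\]
Since $u(1-x,-y)=u(x,y)$, the gradient of $u$ vanishes at $(\frac12,0)$. Thus
$\varphi(0)=0$ is a local maximum, and
$0=\varphi'(0)=\frac12u_{xy}(\frac12,0)$.
\end{proof}

As in~\cite{BM}, the large time behavior is read off from the Fourier series.

\begin{prop}\label{prop-large}
Assume~\eqref{eq:acute}. Then $u_{xy}(\frac12,0,t)<0$ for all large $t$.
\end{prop}

\begin{proof}
The dual lattice consists of the vectors $\xi=(j,(k-ja)/b)$ with $j,k\in\ZZ$.
Differentiating
$u(z,t)=b^{-1}\sum_\xi e^{-4\pi^2t|\xi|^2}e^{2\pi i\xi\cdot z}$, we obtain
\begin{equation}\label{eq:fourier}
u_{xy}(\tfrac12,0,t)=-\frac{4\pi^2}{b^2}
\sum_{j,k\in\ZZ}(-1)^j\,j\,(k-ja)\,e^{-4\pi^2t\,Q(j,k)}\,,
\end{equation}
where $Q(j,k)=j^2+(k-ja)^2/b^2$. Only terms with $j\ne0$ contribute. By
\eqref{eq:acute} we have $a<b$, so $Q(\pm1,0)=1+a^2/b^2<2$. All other terms have
larger $Q$: if $|j|=1$ and $k\ne0$ then $|k-ja|\ge1-a>a$, and if $|j|\ge2$ then
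$Q\ge4$. By dominated convergence,
\[
\lim_{t\to\infty}e^{4\pi^2t\,Q(1,0)}\,u_{xy}(\tfrac12,0,t)=-\frac{8\pi^2a}{b^2}<0\,.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flat}]
For the honeycomb lattice, Proposition~\ref{prop-honeycomb} gives $xu_x+yu_y<0$ on
$D\cap\{0<x<\frac12\}$. By symmetry, this holds at every interior point of $C$
other than the origin, which proves Part~(1). If $\Lambda$ is neither rectangular
nor regular triangular, then Lemma~\ref{lem-midpoint} and
Proposition~\ref{prop-large} show that monotonicity fails for all large $t$.
This is Part~(2).
\end{proof}

\section{\bf The single time case}\label{sec-single}

We now show that Proposition~\ref{prop-large} holds for every $t>0$. Up to a
factor, the sum in~\eqref{eq:fourier} is the derivative in $a$ of a shifted
lattice theta function. Signs of derivatives of this kind were determined by
Montgomery~\cite{Mo} and by B\'etermin and Faulhuber~\cite{BF} through explicit
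estimates. We use instead the following property of the circle.

\begin{lemma}\label{lem-log}
For $0<x<\frac12$, the function $t\mapsto t\,\theta_t'(x)/\theta_t(x)$ is strictly
increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Expanding the logarithm of~\eqref{eq:jacobi} gives the classical
series~\cite[\S20.5]{DLMF}
\[
t\,\frac{\theta_t'(x)}{\theta_t(x)}
=\sum_{n\ge1}(-1)^n\,\frac{\sin2\pi nx}{2\pi n}\,\psi(nt)\,,
\qquad \psi(r):=\frac{4\pi^2r}{\sinh4\pi^2r}\,.
\]
Let $S=\sum_{j\ge1}4E_j/j^2$, where the $E_j$ are independent standard exponential
random variables (cf.~\cite{BPY}). Then $0<S<\infty$ almost surely, and by Euler's
product for the hyperbolic sine,
\[
\psi(r)=\prod_{j\ge1}\bigl(1+16\pi^2r^2/j^2\bigr)^{-1}=\EE\,e^{-4\pi^2r^2S}\,.
\]
Since $\psi'$ decays exponentially, we may differentiate the series term by term.
The differentiated series converges absolutely and the expectations in it have
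positive integrands, so Fubini's theorem gives
\begin{align*}
\frac{\partial}{\partial t}\Bigl(t\,\frac{\theta_t'(x)}{\theta_t(x)}\Bigr)
&=-4\pi t\sum_{n\ge1}(-1)^n\,n\sin(2\pi nx)\,\EE\bigl[S\,e^{-4\pi^2n^2t^2S}\bigr]\\
&=t\,\EE\bigl[S\,\theta'_{t^2S}(x+\tfrac12)\bigr]\,.
\end{align*}
This is positive by Theorem~\ref{thm-circle}, because
$\theta_s'(x+\frac12)=-\theta_s'(\frac12-x)$ for every $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-single}]
Assume~\eqref{eq:acute}, fix $t>0$, and set
\[
(t_1,t_2,t_3):=\frac{t}{b^2}\,(1-a,\ a,\ \beta)\,.
\]
These times are positive, $t_1>t_2$, and
\[
t\,Q(j,k)=t_1k^2+t_2(j-k)^2+t_3j^2\,,\qquad
\frac t{b^2}(k-ja)=t_1k-t_2(j-k)\,.
\]
Consider the odd periodic functions
\[
V(x):=\theta_{t_3}'(x+\tfrac12)\,,\qquad
W(x):=t_1\,\theta_{t_1}'(x)\,\theta_{t_2}(x)-t_2\,\theta_{t_1}(x)\,\theta_{t_2}'(x)\,.
\]
Both are positive on $(0,\frac12)$, the first by Theorem~\ref{thm-circle} and the
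second by Lemma~\ref{lem-log}. Their Fourier coefficients are
\begin{align*}
\widehat V(j)&=2\pi i\,(-1)^j\,j\,e^{-4\pi^2t_3j^2}\,,\\
\widehat W(j)&=2\pi i\,\frac t{b^2}\sum_{k\in\ZZ}(k-ja)\,
e^{-4\pi^2(t_1k^2+t_2(j-k)^2)}\,.
\end{align*}
By Parseval's identity, equation~\eqref{eq:fourier} becomes
\[
u_{xy}(\tfrac12,0,t)=-\frac2t\int_0^{1/2}V(x)\,W(x)\,dx<0\,.
\]
By Lemma~\ref{lem-midpoint}, $K_t$ is not geodesically decreasing.
\end{proof}

\noindent{\bf Remark.} Rectangular tori have geodesically decreasing kernels at all
times, by Theorem~\ref{thm-circle}. So on any flat two-dimensional torus,
monotonicity holds either for every $t>0$ or for none. The corresponding question
of~\cite{BM} for flat Klein bottles is not addressed here.

\end{document}
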